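\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Largeness and the Bass Notes of Regular Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\section{Introduction}

The \emph{bass note} $\lambda_1(M)$ of a closed connected Riemannian manifold or orbifold $M$ is the least positive eigenvalue of its Laplacian. The same definition applies to a finite connected graph. If the graph is $d$-regular, then $d-\lambda_1$ is the second largest eigenvalue of its adjacency matrix. The \emph{bass note spectrum} of a family of such spaces is the closure of the set of their bass notes.

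Sarnak \cite{Sa} has posed the problem of describing the bass note spectra of natural families of locally uniform spaces, with particular attention to which families are rigid. Several families are now known to be flexible. Alon and Wei \cite{AW} showed that the second eigenvalues of $d$-regular graphs accumulate at every point of $[2\sqrt{d-1},d]$. Magee \cite{Ma} showed that the bass notes of arithmetic hyperbolic surfaces accumulate at every point of $[0,1/4]$, and Hide and Petri \cite{HP} obtained the same conclusion for closed arithmetic surfaces.

These proofs move the bass note in small steps, by regluing a large space in one place at a time. This destroys any symmetry, so they give no information about regular covers of a fixed space. The classical families of regular covers look quite different. The bass notes of the abelian covers of a closed manifold can accumulate only at $0$. Selberg's conjecture predicts that all congruence covers of the modular surface have the same spectral gap $1/4$. The Galois case of Sarnak's problem therefore leads to the following question.

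\begin{question}\label{q}
Can the bass note spectrum of the finite regular covers of a closed hyperbolic manifold contain an interval? Can this happen for the finite Cayley graphs of a given degree?
\end{question}

We show that it does for every closed hyperbolic manifold of dimension $2$ or $3$, and in every degree $d\geq 3$. As far as we know, these spectra had not previously been shown to be uncountable.

One framework will cover all the cases. We call $(X,\Gamma)$ a \emph{cocompact pair} if either
\begin{itemize}
\item $X$ is a connected Riemannian manifold, and $\Gamma$ is a group of isometries acting properly discontinuously with compact quotient; or
\item $X$ is a connected locally finite graph, and $\Gamma$ is a group of automorphisms acting freely on the vertices with finitely many orbits.
\end{itemize}
A group is \emph{large} if some subgroup of finite index maps onto a non-abelian free group. A \emph{tower} in $\Gamma$ is a descending sequence of normal subgroups of finite index. It is \emph{cofinal} if its intersection is trivial.

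\begin{theorem}\label{main}
Let $(X,\Gamma)$ be a cocompact pair with $\Gamma$ large. Then there is $c>0$ such that, for every $\lambda\in[0,c]$, there is a tower $\{\Gamma_i\}$ in $\Gamma$ along which $\lambda_1(X/\Gamma_i)$ decreases strictly to $\lambda$.

If $\Gamma$ is also isomorphic to a subgroup of $\PSL(2,L)$ for some number field $L$, then $c$ and the towers can be chosen so that every tower is cofinal.
\end{theorem}

The first part applies to any Riemannian metric on any closed manifold with large fundamental group. In low dimensions, the second part gives the following.

\begin{corollary}\label{hyp}
Let $M$ be a closed orientable hyperbolic manifold of dimension $2$ or $3$. Then every sufficiently small $\lambda\geq0$ is the limit of the bass notes along a cofinal tower of finite regular covers of $M$.
\end{corollary}

The case $\lambda=0$ is known. It follows from the existence of a finite cover with positive first Betti number, as in Randol's work \cite{Ra}. In the other direction, Long, Lubotzky and Reid \cite{LLR} constructed cofinal families of regular covers whose bass notes stay away from $0$. Corollary \ref{hyp} says that the limiting gap can be prescribed exactly.

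Flexibility persists even among the most symmetric surfaces. A \emph{Hurwitz surface} is a closed orientable hyperbolic surface of genus $g$ with $84(g-1)$ orientation-preserving isometries.

\begin{corollary}\label{hurwitz}
There is $c>0$ such that every point of $[0,c]$ is a limit point of the bass notes of Hurwitz surfaces.
\end{corollary}

We also obtain a version of the theorem of Alon and Wei for Cayley graphs, on a shorter interval.

\begin{corollary}\label{cayley}
For every $d\geq3$ there is $c_d>0$ such that every point of $[d-c_d,d]$ is a limit point of the second eigenvalues of finite $d$-regular Cayley graphs. The graphs can be chosen with girth tending to infinity.
\end{corollary}

These results answer Question \ref{q}. They do not determine the whole bass note spectrum of the regular covers; see \S4.

As in \cite{AW} and \cite{Ma}, the proof is a discrete intermediate value argument. The difficulty here is that changing a regular cover changes it in every representation of the deck group at once. We deal with this by building the deck group from two conjugate quotients of a Kazhdan group. Property (T) shows that only a few explicit representations can carry a small eigenvalue. In those, the eigenvalue is controlled by the angle between two fixed vectors, and this angle can be changed slowly.

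\section{Three preliminary propositions}

The first proposition is the only place where largeness is used in an essential way. It turns any quotient of a given perfect group into a \emph{regular} cover.

\begin{proposition}\label{wreath}
Let $\Gamma$ be a finitely generated large group and $H$ a finitely generated perfect group. Then there are a normal subgroup $\Gamma_0$ of finite index in $\Gamma$, an integer $m\geq1$ and an epimorphism $\rho:\Gamma_0\to H^m$ such that $\rho^{-1}(K^m)$ is normal in $\Gamma$ for every normal subgroup $K$ of $H$.
\end{proposition}

\noindent\textbf{Proof:} For a finite group $P$, write $B=H^P$ for the base of the wreath product $H\wr P$. We use a standard fact:
\begin{equation}\label{base}
\text{a normal subgroup of $H\wr P$ not contained in $B$ contains $B$.}
\end{equation}
Indeed, let $g\notin B$ lie in the normal subgroup, and let $x,y$ lie in one coordinate copy of $H$. Then $gx^{-1}g^{-1}$ lies in a different copy, so the normal subgroup contains $[xgx^{-1}g^{-1},y]=[x,y]$. Since $H$ is perfect, (\ref{base}) follows.

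Choose a normal subgroup $\Gamma^*$ of finite index in $\Gamma$ and an epimorphism $\psi$ from $\Gamma^*$ to a free group $F$ of finite rank $r\geq3$, with $r$ so large that $H$ is generated by $r-2$ elements. For $\gamma\in\Gamma$ put $\psi_\gamma(x)=\psi(\gamma x\gamma^{-1})$. There are only finitely many subgroups $\ker\psi_\gamma$. Say that $\gamma$ is of the \emph{first kind} if $\psi(\ker\psi_\gamma)\neq1$. Finitely many non-trivial normal subgroups of $F$ have non-trivial intersection, so some $w\neq1$ lies in $\psi(\ker\psi_\gamma)$ for all $\gamma$ of the first kind.

For any other $\gamma$ we have $\ker\psi_\gamma=\ker\psi$, because $F$ is Hopfian. Hence $\psi_\gamma=\tau_\gamma\psi$ with $\tau_\gamma\in\Aut(F)$. The outer classes of the $\tau_\gamma$ form a finite group. The kernel of $\operatorname{Out}(F)\to\operatorname{GL}(r,\Z)$ is torsion-free \cite{BT}, so each non-inner $\tau_\gamma$ acts non-trivially on $\operatorname{Hom}(F,\Z)$. We can therefore choose an epimorphism $\phi:F\to\Z$, and then an odd prime $p$, such that
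\begin{equation}\label{phi}
\phi\tau_\gamma\not\equiv\phi\pmod p\quad\text{whenever $\tau_\gamma$ is not inner.}
\end{equation}

Take a basis $x_1,\dots,x_r$ of $F$ with $\phi(x_1)=1$ and $\phi(x_i)=0$ for $i>1$. Put $F_2=\langle x_1,x_2\rangle$. There is a retraction $\zeta:F\to F_2$ with $\zeta(w)\neq1$ that sends $x_3,\dots,x_r$ into $[F_2,F_2]$. To see this, recall Baumslag's lemma \cite{Ba}: if $z$ commutes with none of $g_1,\dots,g_{k-1}$ in a free group, then $g_0z^{n_1}g_1\cdots z^{n_k}g_k\neq1$ when all $|n_i|$ are large. So we may replace $x_r,\dots,x_3$, one at a time, by high powers of suitable elements of $[F_2,F_2]$ without killing $w$. After changing $x_i$ to $x_i\zeta(x_i)^{-1}$, we may assume that $\zeta(x_i)=1$ for $i\geq3$.

Let $P_1$ be a finite $2$-group quotient of $F_2$ in which $\zeta(w)$ survives. Let $q\equiv1\pmod p$ be a prime, and let $P_2$ be the non-abelian group $\Z/q\rtimes\Z/p$. Map $x_1$ and $x_2$ to the standard generators of $\Z/p$ and $\Z/q$ respectively. The orders of $P_1$ and $P_2$ are coprime, so $F_2$ maps onto $P=P_1\times P_2$. The quotient $\Z/p$ of $P$ is the image of $P$ in the automorphism group of the characteristic subgroup $\Z/q$. That automorphism group is abelian, so every automorphism of $P$ induces the identity on $\Z/p$.

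Define an epimorphism $\beta:F\to H\wr P$ by sending $x_1,x_2$ to their images in $P$, and $x_3,\dots,x_r$ to generators of one coordinate copy of $H$. Let $\bar\beta:F\to P$ be its projection. Then $\bar\beta(w)\neq1$, and the composite of $\bar\beta$ with $P\to\Z/p$ is $\phi$ modulo $p$. Put $\beta_\gamma=\beta\psi_\gamma$.

We claim that, for every $\gamma$, either $\beta_\gamma$ and $\beta_1$ differ by an inner automorphism of $H\wr P$, or $\beta_1(\ker\beta_\gamma)$ contains $B$. If $\gamma$ is of the first kind, then $\beta_1(\ker\beta_\gamma)$ contains $\beta(w)\notin B$, and (\ref{base}) applies. If $\tau_\gamma$ is inner, the first alternative holds.

Suppose finally that $\tau=\tau_\gamma$ is not inner. By (\ref{base}) it suffices to show that $\beta_1(\ker\beta_\gamma)=\beta(\tau^{-1}\ker\beta)$ is not contained in $B$. If it were, then $\bar\beta\tau^{-1}$ would factor through $\beta$, giving an epimorphism $H\wr P\to P$. Its kernel has the same finite index as $B$, and so equals $B$ by (\ref{base}). Then $\bar\beta\tau^{-1}$ and $\bar\beta$ differ by an automorphism of $P$. This gives $\phi\tau^{-1}\equiv\phi\pmod p$, contrary to (\ref{phi}), and proves the claim.

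By conjugation, the same alternative holds for every pair $\beta_\gamma,\beta_\delta$. Up to inner automorphisms there are finitely many of these maps; let $\beta^{(1)},\dots,\beta^{(l)}$ be representatives. For $j\neq i$ the group $\beta^{(i)}(\ker\beta^{(j)})$ contains $B=[B,B]$. Taking iterated commutators shows that $\beta^{(i)}\big(\bigcap_{j\neq i}\ker\beta^{(j)}\big)$ contains $B$. Hence the image of
\[
(\beta^{(1)},\dots,\beta^{(l)}):\Gamma^*\to(H\wr P)^l
\]
contains $B^l=H^m$, where $m=l|P|$. Let $\Gamma_0$ be the preimage of $B^l$, and let $\rho$ be the restriction of this map.

If $K$ is normal in $H$, then $K^P$ is normal in $H\wr P$. Therefore
\[
\rho^{-1}(K^m)=\bigcap_{\gamma\in\Gamma}\beta_\gamma^{-1}(K^P),
\]
which is normal in $\Gamma$. Taking $K=H$ shows that $\Gamma_0$ is normal. \qed

\medskip
Now let $(X,\Gamma)$ be a cocompact pair. Fix a bounded Borel fundamental domain $\Omega$, and scale the measure so that $\Omega$ has measure $1$. For a graph, $\Omega$ is a set of vertices and we use counting measure.

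Let $\pi$ be a unitary representation of $\Gamma$ on a finite-dimensional space $\Hil$. Write $L^2(\pi)$ for the space of functions $f:X\to\Hil$ with $f(\gamma x)=\pi(\gamma)f(x)$, with norm $\|f\|^2=\int_\Omega\|f(x)\|^2$. Let $\lambda(\pi)$ be the least eigenvalue of the Laplacian $\Delta$ on $L^2(\pi)$. If $\Gamma'$ is a normal subgroup of finite index, the spectrum of $X/\Gamma'$ is the union of the spectra on the spaces $L^2(\pi)$, where $\pi$ runs over the irreducible representations of $\Gamma/\Gamma'$.

For $\xi\in\Hil$, let $\tilde\xi\in L^2(\pi)$ be the function equal to $\pi(\gamma)\xi$ on $\gamma\Omega$. The map $\xi\mapsto\tilde\xi$ is a linear isometry.

\begin{proposition}\label{heat}
\emph{(i)} Given a finite set $S\subset\Gamma$ and $\eta>0$, there is $c>0$, independent of $\pi$, with the following property. If $\lambda(\pi)<c$ and $f$ is a unit eigenfunction for $\lambda(\pi)$, then some unit vector $\xi$ satisfies $\|f-\tilde\xi\|\leq\eta$ and $\|\pi(s)\xi-\xi\|\leq\eta$ for all $s\in S$.

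\emph{(ii)} For each $t>0$ there is a probability measure $\mu_t$ on $\Gamma$ such that, for all $\pi$ and $\xi$,
\[
\langle e^{-t\Delta}\tilde\xi,\tilde\xi\rangle=\sum_{\gamma\in\Gamma}\mu_t(\gamma)\langle\pi(\gamma)\xi,\xi\rangle .
\]
\end{proposition}

\noindent\textbf{Proof:} (i) Let $U$ be a bounded connected smooth domain, or a finite connected subgraph, that contains $\Omega$ and $s\Omega$ for all $s\in S$. Let $\xi_0$ be the mean of $f$ over $U$. Apply the Poincar\'e inequality to each coordinate of $f$. Since $U$ meets only finitely many translates of $\Omega$, we get
\[
\int_U\|f-\xi_0\|^2\leq C\lambda(\pi)=:\delta^2,
\]
with $C$ independent of $\pi$. Restricting to $\Omega$ gives $\|f-\tilde\xi_0\|\leq\delta$, and so $\big|\|\xi_0\|-1\big|\leq\delta$. Restricting to $s\Omega$ gives $\int_\Omega\|\pi(s)f-\xi_0\|^2\leq\delta^2$, and so $\|\pi(s)\xi_0-\xi_0\|\leq2\delta$. For small $\delta$, the vector $\xi=\xi_0/\|\xi_0\|$ is as required.

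(ii) Let $p_t$ be the heat kernel of $X$. It is non-negative, and $\int_Xp_t(x,y)\,dy=1$ because $X$ has bounded geometry. On bounded functions in $L^2(\pi)$, the operator $e^{-t\Delta}$ is integration against $p_t$. So we may take $\mu_t(\gamma)=\int_\Omega\int_{\gamma\Omega}p_t(x,y)\,dy\,dx$. \qed

\medskip
Let $T$ be a finite generating set of a group $Q$. We call $\kappa>0$ a \emph{Kazhdan constant} for $T$ if, in every unitary representation of $Q$, each vector $x$ lies within $\kappa^{-1}\max_{g\in T}\|gx-x\|$ of the fixed subspace. A Kazhdan constant passes to quotients.

The next proposition says that tensoring with a small space creates no new almost invariant vectors. It combines Wang's use of the conjugation representation \cite{Wa} with the high multiplicity argument of Sarnak and Xue \cite{SX}.

\begin{proposition}\label{tensor}
Let $Q$ be a finite group whose non-trivial irreducible representations all have dimension at least $N$. Let $T$ be a generating set with Kazhdan constant $\kappa$. Let $\pi$ be a unitary representation of $Q$ on a finite-dimensional space $\Hil$, and let $e$ be the orthogonal projection onto the fixed subspace.

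Suppose that $\xi\in\C^D\otimes\Hil$ is a unit vector, and that for each $g\in T$ there is a unitary $u_g$ with $\|(u_g\otimes\pi(g))\xi-\xi\|\leq\eta$. Then
\[
\|(1\otimes e)\xi\|^2\geq1-\frac{2\eta}{\kappa^2}-\frac DN .
\]
\end{proposition}

\noindent\textbf{Proof:} Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. Regard $\xi$ as a linear map $Y:\C^D\to\Hil$, and put $R=(YY^*)^{1/2}$. Then $\|R\|_2=1$ and $R$ has rank at most $D$, so $\tr R\leq\sqrt D$.

For $g\in T$, the map $Y_g=\pi(g)Yu_g^{\top}$ satisfies $\|Y_g-Y\|_2\leq\eta$. The Powers--St\o rmer inequality \cite{PS} states that $\|A^{1/2}-A'^{1/2}\|_2^2\leq\|A-A'\|_1$ for positive operators $A,A'$. It gives
\[
\|\pi(g)R\pi(g)^{-1}-R\|_2^2\leq\|Y_gY_g^*-YY^*\|_1\leq2\eta .
\]
Let $R_0$ be the average of the conjugates of $R$ under $Q$. This is the orthogonal projection of $R$ onto the fixed subspace of the conjugation representation. Hence $\|R_0\|_2^2\geq1-2\eta/\kappa^2$.

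The operator $R_0$ commutes with $e$, and $eR_0e=eRe$. So $R_0=eRe+R_1$, where $R_1=(1-e)R_0(1-e)$. Now $R_1$ is positive, commutes with $Q$ and kills the fixed subspace. Each of its non-zero eigenvalues therefore has multiplicity at least $N$, whence
\[
\|R_1\|_2^2\leq(\tr R_1)^2/N\leq(\tr R)^2/N\leq D/N .
\]
Finally, $\|(1\otimes e)\xi\|^2=\|eR\|_2^2\geq\|eRe\|_2^2=\|R_0\|_2^2-\|R_1\|_2^2$. \qed

\section{Proof of Theorem \ref{main}}

Let $\Lambda$ be the special automorphism group of the free group $F_5$, which has index two in $\Aut(F_5)$. We need three facts about it.
\begin{itemize}
\item It has Property (T), by a theorem of Kaluba, Nowak and Ozawa \cite{KNO}.
\item It is perfect, since it is generated by Nielsen transvections and each of these is a commutator (see \cite{Ge}).
\item It maps onto $\Alt(n)$ for infinitely many $n$. Indeed, Gilman \cite{Gi} proved that, for each prime $p\geq5$, the group $\Aut(F_5)$ acts as the alternating or symmetric group on the set of normal subgroups of $F_5$ with quotient $\PSL(2,p)$.
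\end{itemize}

\subsection{}

We first describe the finite groups that will be used. They are semidirect products of the kind whose expansion was studied in \cite{ALW}.

Fix $n\geq8$ and an epimorphism $\alpha:\Lambda\to\Alt(n)$. Let $Z_n$ be the group of subsets of $\{1,\dots,n\}$ of even size, under symmetric difference. Put $W_n=Z_n\rtimes\Alt(n)$. For $E\in Z_n$, define
\[
\theta_E:\Lambda*\Lambda\to W_n
\]
to be $\alpha$ on the first free factor and $g\mapsto E\alpha(g)E^{-1}$ on the second.

If $0<|E|\leq n/2$, then $\theta_E$ is onto. Its image contains $\Alt(n)$, and hence contains $E\,\triangle\,g(E)$ for every $g\in\Alt(n)$. For a suitable $3$-cycle $g$ this set has two elements, and the conjugates of such a set generate $Z_n$. In particular $W_n$ is perfect. Its composition factors are $\Z/2$ and $\Alt(n)$, so every non-trivial quotient of a power $W_n^m$ has order at least $n!/2$.

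For $0\leq k\leq n/2$, let $V_k$ be the space with orthonormal basis $\{b_I\}$ indexed by the $k$-element subsets $I$. When $k=n/2$ we identify $I$ with its complement. Let $W_n$ act by
\[
E\,b_I=(-1)^{|E\cap I|}b_I,\qquad g\,b_I=b_{g(I)}\qquad(E\in Z_n,\ g\in\Alt(n)).
\]
The basis vectors afford distinct characters of $Z_n$ and are permuted transitively by $\Alt(n)$. So $V_k$ is irreducible, and its $\Alt(n)$-fixed subspace is spanned by the normalised sum $v_k$ of the $b_I$. The Fourier transform on $Z_n$ identifies $\bigoplus_kV_k$ with $\ell^2(W_n/\Alt(n))$. By Frobenius reciprocity, the $V_k$ are the only irreducible representations of $W_n$ with a non-zero $\Alt(n)$-fixed vector.

\begin{lemma}\label{angle}
Let $E,E'\in Z_n$ and $0\leq k\leq n/2$.

\emph{(i)} If $|E|\leq n/2$ and $k|E|\geq n/4$, then $|\langle Ev_k,v_k\rangle|\leq5/6$.

\emph{(ii)} If $w\in\Lambda*\Lambda$ has $\ell$ syllables, then
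\[
|\langle\theta_E(w)v_k,v_k\rangle-\langle\theta_{E'}(w)v_k,v_k\rangle|\leq4\ell k\,|E\triangle E'|/n .
\]
\end{lemma}

\noindent\textbf{Proof:} Let $I$ be a uniformly random $k$-element subset.

(i) The inner product is the expectation of $(-1)^{|E\cap I|}$. Put $j=|E|$, and choose $j$ disjoint pairs, each consisting of a point of $E$ and a point outside $E$. Let $Y$ be the number of these pairs that meet $I$ in exactly one point. On the event $Y>0$, exchanging the two points of the first such pair is an involution that reverses the sign. Hence $|\langle Ev_k,v_k\rangle|\leq\mathbb P(Y=0)$. Now
\[
\mu:=\mathbb EY=\frac{2jk(n-k)}{n(n-1)}\geq\frac{jk}{n}\geq\frac14,
\]
and, since $n\geq8$,
\[
\mathbb E\,Y(Y-1)=\frac{4j(j-1)k(k-1)(n-k)(n-k-1)}{n(n-1)(n-2)(n-3)}\leq\frac{n(n-1)\,\mu^2}{(n-2)(n-3)}\leq2\mu^2 .
\]
The Cauchy--Schwarz inequality gives $\mathbb P(Y>0)\geq\mu^2/(\mu+2\mu^2)\geq1/6$.

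(ii) The element $\theta_E(w)$ is a product of permutations and at most $2\ell$ copies of $E$. It sends $b_I$ to a basis vector times a sign, and $\langle\theta_E(w)v_k,v_k\rangle$ is the expectation of that sign. The signs for $E$ and $E'$ agree unless $I$ meets one of at most $2\ell$ translates of $E\triangle E'$, and these translates do not depend on $I$. The probability that it meets one is at most $2\ell k|E\triangle E'|/n$. \qed

\subsection{}

The following proposition is the main step. It allows us to lower a bass note into any prescribed window.

\begin{proposition}\label{window}
Let $(X,\Gamma)$ be a cocompact pair with $\Gamma$ large. Then there are a normal subgroup $\Gamma_0$ of finite index and a constant $c_1$ with $0<c_1\leq\lambda_1(X/\Gamma_0)$, having the following property.

Let $\Gamma'\leq\Gamma_0$ be a normal subgroup of finite index in $\Gamma$, and suppose that
\[
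0<a<b\leq\min\{c_1,\lambda_1(X/\Gamma')\}.
\]
Then some $\Gamma''\leq\Gamma'$, normal and of finite index in $\Gamma$, satisfies $a<\lambda_1(X/\Gamma'')<b$.
\end{proposition}

\noindent\textbf{Proof:} Apply Proposition \ref{wreath} to the perfect group $H=\Lambda*\Lambda$, obtaining $\rho:\Gamma_0\to H^m$. For the rest of this proof, $L^2(\pi)$, $\lambda(\pi)$ and $\mu_t$ refer to the pair $(X,\Gamma_0)$.

The group $H^m$ contains two copies $\Lambda_1,\Lambda_2$ of $\Lambda^m$, formed from the first and the second free factors respectively. Fix a finite generating set of $\Lambda^m$ with a Kazhdan constant $\kappa$. For $i=1,2$, let $S_i\subset\Gamma_0$ be a finite set that $\rho$ maps onto the copy of this generating set in $\Lambda_i$. Put $\eta=\min\{1/10,\kappa^2/400\}$. Let $c_1$ be the constant that Proposition \ref{heat}(i) provides for $S_1\cup S_2$ and $\eta$, reduced if necessary so that $c_1\leq\lambda_1(X/\Gamma_0)$.

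For $\gamma\in\Gamma_0$, let $\ell(\gamma)$ be the total number of syllables in the $m$ coordinates of $\rho(\gamma)$. Set
\[
\omega_t(x)=\sum_{\gamma\in\Gamma_0}\mu_t(\gamma)\min\{2,\,x\,\ell(\gamma)\}.
\]
For fixed $t$, dominated convergence shows that $\omega_t(x)\to0$ as $x\to0$.

Now let $\Gamma'$, $a$ and $b$ be given, and put $G=\Gamma_0/\Gamma'$. Choose $t>0$, then an even integer $J>0$, and then an integer $n$ for which $\Lambda$ maps onto $\Alt(n)$, so that
\begin{equation}\label{choice}
\begin{gathered}
\frac{\log4}{t}<b-a,\qquad \omega_t(2/J)\leq\tfrac14e^{-ta},\\
n\geq\max\{2J,\,200|G|+1\},\qquad\omega_1(4J/n)\leq1-e^{-a}.
\end{gathered}
\end{equation}

For even $j$ with $0\leq j\leq n/2$, put $E_j=\{1,\dots,j\}$. Let $\rho_j:\Gamma_0\to W_n^m$ be $\rho$ followed by $\theta_{E_j}$ in every coordinate. For $j>0$ this map is onto. By Proposition \ref{wreath}, the subgroup $\Gamma(j)=\Gamma'\cap\ker\rho_j$ is normal in $\Gamma$. The groups $G$ and $W_n^m$ have no common non-trivial quotient, so Goursat's lemma gives
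\[
\Gamma_0/\Gamma(j)\cong G\times W_n^m\qquad(j>0).
\]
The irreducible representations of this group are the products $\sigma\otimes\pi$, with $\sigma$ irreducible for $G$ and $\pi$ irreducible for $W_n^m$. Those with $\pi$ trivial account for the spectrum of $X/\Gamma'$. Therefore
\begin{equation}\label{min}
\lambda_1(X/\Gamma(j))=\min\{\lambda_1(X/\Gamma'),\nu_j\},\qquad\text{where}\quad \nu_j=\min_{\sigma,\ \pi\neq1}\lambda(\sigma\otimes\pi\rho_j).
\end{equation}
We shall find $j$ with $a<\nu_j<b$.

\medskip
\noindent\emph{Step 1: the representations that carry small eigenvalues.} Suppose that $j>0$ and $\nu_j<c_1$. Let $\sigma\otimes\pi$ realise $\nu_j$, and let $f$ be a unit eigenfunction for this eigenvalue. Let $\xi$ be the unit vector given by Proposition \ref{heat}(i).

Put $z=(E_j,\dots,E_j)\in W_n^m$. The sets $\rho_j(S_1)$ and $\rho_j(S_2)$ generate $Q_1=\Alt(n)^m$ and $Q_2=zQ_1z^{-1}$ respectively, and both have Kazhdan constant $\kappa$. Let $e_i$ be the projection onto the $Q_i$-fixed vectors of $\pi$, and put $\xi_i=(1\otimes e_i)\xi$. Apply Proposition \ref{tensor} with $N=n-1$ and $D=\dim\sigma\leq|G|$. It gives
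\[
\|\xi_i\|^2\geq0.99,\qquad\text{and hence}\qquad\|\xi-\xi_i\|\leq0.1\qquad(i=1,2).
\]
In particular $\pi$ has a non-zero $Q_1$-fixed vector, so
\[
\pi=V_{k_1}\otimes\dots\otimes V_{k_m}.
\]
Put $v=v_{k_1}\otimes\dots\otimes v_{k_m}$. The fixed subspaces of $Q_1$ and $Q_2$ are the lines through $v$ and $\pi(z)v$. Thus $\xi_1=y\otimes v$ and $\xi_2=y'\otimes\pi(z)v$, with $\|y\|,\|y'\|\leq1$. Since $\|\xi_1-\xi_2\|\leq0.2$,
\[
\prod_{s=1}^m|\langle E_jv_{k_s},v_{k_s}\rangle|\geq|\langle\xi_1,\xi_2\rangle|\geq\tfrac12(0.99+0.99-0.04)>\tfrac56 .
\]
Every factor on the left is at most $1$. Lemma \ref{angle}(i) therefore shows that
\begin{equation}\label{smallk}
k_s<\frac{n}{4j}\quad\text{for all }s .
\end{equation}
As $\pi$ is non-trivial, some $k_s$ is positive, and so $j<n/4$. We also have $\|f-\tilde\xi_1\|\leq0.2$, and consequently
\begin{equation}\label{overlap}
|\langle f,\tilde\xi_1\rangle|^2\geq0.64>\tfrac12 .
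\end{equation}

\medskip
\noindent\emph{Step 2: if $j\geq J$ and $\nu_j\leq a$, then $j+2\leq n/2$ and $\nu_{j+2}<b$.} Step 1 applies, because $a<c_1$. It gives $j<n/4$, and so $j+2\leq n/2$. Keep the notation of that step, and for $i=j$ and $i=j+2$ put
\[
h_i=\sum_{\gamma\in\Gamma_0}\mu_t(\gamma)\,\langle\sigma(\gamma)y,y\rangle\,\langle\pi(\rho_i(\gamma))v,v\rangle .
\]
By Proposition \ref{heat}(ii), $h_i$ equals $\langle e^{-t\Delta}\tilde\xi_1,\tilde\xi_1\rangle$ computed in $L^2(\sigma\otimes\pi\rho_i)$. The spectral theorem and (\ref{overlap}) give
\[
h_j\geq\tfrac12e^{-t\nu_j}\geq\tfrac12e^{-ta},\qquad h_{j+2}\leq e^{-t\nu_{j+2}} .
\]
The coefficient $\langle\pi(\rho_i(\gamma))v,v\rangle$ is a product of $m$ numbers of modulus at most $1$. Apply Lemma \ref{angle}(ii) to each of them, using $|E_j\triangle E_{j+2}|=2$ and (\ref{smallk}). We obtain
\[
|\langle\pi(\rho_j(\gamma))v,v\rangle-\langle\pi(\rho_{j+2}(\gamma))v,v\rangle|\leq2\ell(\gamma)/j .
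\]
Hence $|h_j-h_{j+2}|\leq\omega_t(2/J)\leq\frac14e^{-ta}$. It follows that $e^{-t\nu_{j+2}}\geq\frac14e^{-ta}$. By (\ref{choice}), $\nu_{j+2}\leq a+(\log4)/t<b$.

\medskip
\noindent\emph{Step 3: $\nu_J\leq a$.} Take $\sigma$ trivial, $\pi=V_1\otimes V_0\otimes\dots\otimes V_0$ and $v=v_1\otimes v_0\otimes\dots\otimes v_0$. The image of $\rho_0$ lies in $\Alt(n)^m$, and so fixes $v$. Comparing $E_J$ with the empty set in Lemma \ref{angle}(ii) gives
\[
|\langle\pi(\rho_J(\gamma))v,v\rangle-1|\leq4J\ell(\gamma)/n .
\]
By Proposition \ref{heat}(ii) and (\ref{choice}), we have in $L^2(\pi\rho_J)$ that
\[
e^{-\nu_J}\geq\langle e^{-\Delta}\tilde v,\tilde v\rangle\geq1-\omega_1(4J/n)\geq e^{-a}.
\]

\medskip
To finish, start at $j=J$ and increase $j$ by $2$ for as long as $\nu_j\leq a$. By Step 3 we move at least once. By Step 2 we never pass $n/2$, so the process stops. Step 2 also shows that $a<\nu_j<b$ at the value of $j$ where it stops. Since $b\leq\lambda_1(X/\Gamma')$, equation (\ref{min}) shows that $\Gamma''=\Gamma(j)$ is as required. \qed

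\subsection{}

To make the towers cofinal, we must be able to exclude a given element without moving the bass note.

\begin{proposition}\label{cofinal}
Let $(X,\Gamma)$ be a cocompact pair, with $\Gamma$ large and isomorphic to a subgroup of $\PSL(2,L)$ for a number field $L$. Then there is $c_2>0$ with the following property.

Let $\Gamma'$ be a normal subgroup of finite index with $\lambda_1(X/\Gamma')\leq c_2$, and let $g\in\Gamma$ be non-trivial. Then some $\Gamma''\leq\Gamma'$, normal and of finite index in $\Gamma$, satisfies $g\notin\Gamma''$ and $\lambda_1(X/\Gamma'')=\lambda_1(X/\Gamma')$.
\end{proposition}

\noindent\textbf{Proof:} We use a result of Long, Lubotzky and Reid \cite[Proposition 3.1 and its proof]{LLR}, which rests on work of Bourgain and Gamburd \cite{BG}. It concerns a finitely generated subgroup of $\operatorname{SL}(2,L)$ that is not virtually soluble. For infinitely many primes $p$, reduction modulo a prime of $L$ over $p$ maps such a group onto $\operatorname{SL}(2,p)$, and the resulting Cayley graphs form a family of expanders.

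Apply this to the preimage of $\Gamma$ in $\operatorname{SL}(2,L)$, and fix a finite generating set $S$ of $\Gamma$. We obtain epimorphisms $\varphi_p:\Gamma\to\PSL(2,p)$, for infinitely many $p$, such that the sets $\varphi_p(S)$ have a common Kazhdan constant $\kappa$. Each non-trivial element of $\Gamma$ is killed by only finitely many $\varphi_p$. Let $c_2$ be the constant that Proposition \ref{heat}(i) provides for $(X,\Gamma)$, the set $S$ and $\eta=\kappa^2/8$.

Put $G=\Gamma/\Gamma'$. Choose $p$ with $\varphi_p(g)\neq1$ and $(p-1)/2\geq4|G|$, and let $\Gamma''=\Gamma'\cap\ker\varphi_p$. The group $\PSL(2,p)$ is simple and has larger order than $G$, so $\Gamma/\Gamma''\cong G\times\PSL(2,p)$.

Suppose that $\lambda(\sigma\otimes\pi)<c_2$ for some irreducible $\sigma\otimes\pi$ with $\pi$ non-trivial. Every non-trivial irreducible representation of $\PSL(2,p)$ has dimension at least $(p-1)/2$. Propositions \ref{heat}(i) and \ref{tensor} then give a vector $\xi$ with $\|(1\otimes e)\xi\|^2\geq1/2$. This is impossible, since $\pi$ has no non-zero fixed vector. Hence all the new eigenvalues are at least $c_2$. \qed

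\medskip
\noindent\textbf{Proof of Theorem \ref{main}:} Take $\Gamma_0$ and $c_1$ from Proposition \ref{window}. Put $c=c_1/2$, and let $\lambda\in[0,c]$. Then $\lambda_1(X/\Gamma_0)>\lambda$. Suppose that $\Gamma_{i-1}\leq\Gamma_0$ has been constructed, with $\lambda_1(X/\Gamma_{i-1})>\lambda$. Choose $a$ and $b$ with
\[
\lambda<a<b\leq\min\{c_1,\ \lambda+1/i,\ \lambda_1(X/\Gamma_{i-1})\}.
\]
Proposition \ref{window} gives $\Gamma_i\leq\Gamma_{i-1}$, normal and of finite index in $\Gamma$, with $a<\lambda_1(X/\Gamma_i)<b$. The bass notes of this tower decrease strictly to $\lambda$.

For the second statement, first reduce $c_1$ so that $c_1\leq c_2$, and enumerate the non-trivial elements of $\Gamma$. At the $i$th stage, use Proposition \ref{cofinal} to shrink $\Gamma_i$ so that it omits the $i$th element and keeps its bass note. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{hyp}:} Surface groups of genus at least $2$ are large, and each is isomorphic to an arithmetic Fuchsian group. In dimension $3$, the fundamental group is large by Agol's theorem \cite{Ag}, and rigidity allows it to be conjugated into $\PSL(2,L)$ for a number field $L$. In both cases the whole of Theorem \ref{main} applies. \qed

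\medskip
\noindent\textbf{Proof of Corollary \ref{hurwitz}:} Let $\Gamma$ be the $(2,3,7)$ triangle group, acting on the hyperbolic plane. It has a surface subgroup of finite index, and so is large. Every proper normal subgroup of finite index is torsion-free and uniformises a Hurwitz surface. Now apply Theorem \ref{main}. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cayley}:} Let $\Gamma$ be the free product of $d$ groups of order two, and let $X$ be its Cayley graph, the $d$-regular tree. The group $\Gamma$ is large and embeds in $\PSL(2,\Z)$. Along a cofinal tower, the quotients $X/\Gamma_i$ are eventually simple $d$-regular Cayley graphs, and their girth tends to infinity. Their second eigenvalues are $d-\lambda_1(X/\Gamma_i)$, so Theorem \ref{main} gives the result. \qed

\section{Final Comments}

\noindent\textbf{1.} The constant $c$ in Theorem \ref{main} is small. It depends on a Kazhdan constant, and on the cover supplied by Proposition \ref{wreath}. For the regular covers of a closed hyperbolic surface, every limit point of the bass notes is at most $1/4$, by Huber's theorem \cite{Hu}. We have not shown that the set of limit points is connected, nor have we located its maximum. In particular, our argument does not give the full intervals that are obtained without symmetry in \cite{AW}, \cite{Ma} and \cite{HP}.

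\medskip
\noindent\textbf{2.} The hypothesis of largeness cannot simply be omitted. If $\Gamma$ has Property (T), the bass notes of all finite covers are bounded away from $0$. For a flat torus, they accumulate only at $0$. On the other hand, the first part of Theorem \ref{main} applies in every dimension. For example, a closed orientable hyperbolic manifold containing a closed embedded orientable totally geodesic hypersurface has large fundamental group \cite{Lu}.

\medskip
\noindent\textbf{3.} Only the three properties of $\Lambda$ listed at the start of \S3 were used. Any perfect group with Property (T) and infinitely many alternating quotients would serve equally well.

\end{document}
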